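\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\Pdim}{Pdim}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dimension One with Annular Fatou Components]{Transcendental Julia Sets of Dimension One with Annular Fatou Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a transcendental entire function whose Julia set has Hausdorff and packing dimension $1$ and all of whose Fatou components are annuli bounded by two $C^1$ curves. This answers a question of Burkart and Lazebnik, who asked whether dimension $1$ is compatible with a doubly connected wandering domain. We also show that dimension $1$ cannot be improved to finite length in this result: if an entire function has a multiply connected Fatou component and a Julia set of locally finite length, then it has an infinitely connected Fatou component.
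\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, with iterates $f^n$. The \textit{Fatou set} $\cF(f)$ is the largest open set on which the iterates form a normal family, and the \textit{Julia set} $\cJ(f)$ is the rest of the plane. A component of $\cF(f)$ has \textit{connectivity} $p$ if its complement in the sphere has $p$ components. Multiply connected Fatou components are always bounded wandering domains \cite{Bak84}. General background can be found in \cite{Ber93}.

Our main result is the following.

\begin{theorem}\label{Main1}
There is a transcendental entire function $f$ such that
\begin{enumerate}
\item $\Hdim(\cJ(f))=\Pdim(\cJ(f))=1$, and
\item every Fatou component of $f$ is doubly connected and is bounded by two disjoint $C^1$ Jordan curves.
\end{enumerate}
\end{theorem}

Baker \cite{Bak75} showed that a transcendental Julia set contains a nontrivial continuum, so $1$ is the least possible dimension. Stallard \cite{Sta96,Sta00} showed that in the Eremenko--Lyubich class the Hausdorff dimension always exceeds $1$, and that it takes every value in $(1,2)$. The minimum was first attained by Bishop \cite{Bis18}, whose Julia set even has finite spherical length. Zhang \cite{Zha19} extended that construction to other growth rates. Burkart \cite{Bur19} developed it to obtain packing dimensions strictly between $1$ and $2$, and Burkart and Lazebnik \cite{BL21} gave a second example of dimension $1$ by quasiconformal methods. The wandering domains in \cite{Bis18,Bur19,BL21} are infinitely connected.

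Doubly connected wandering domains were first constructed by Kisaka and Shishikura \cite{KS08}. In the introduction of \cite{BL21}, Burkart and Lazebnik ask whether a function with such a domain can have a Julia set of dimension $1$, and they point out that this is closely related to Question (7) of \cite{Bis18}. Theorem \ref{Main1} answers their question, and does so for all Fatou components at once and for packing dimension as well.

It is natural to ask whether the function in Theorem \ref{Main1} can also have Bishop's finite length property. Our second theorem, which is not tied to any construction, shows that it cannot. Here \textit{length} means one-dimensional Hausdorff measure.

\begin{theorem}\label{Main2}
Let $f$ be a transcendental entire function with a multiply connected Fatou component. Suppose that $\cJ(f)\cap W$ has finite length for some open set $W$ that meets $\cJ(f)$. Then $f$ has an infinitely connected Fatou component.
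\end{theorem}

Let us explain what we take from earlier work and what has to change. The plan for the dimension estimate comes from Burkart \cite{Bur19}, who builds on \cite{Bis18}. One uses an infinite product that is close to a single factor times a monomial at each scale. One shows that a sum of $t$th powers of diameters decreases geometrically under pullback, treating forward and backward moves separately. A Whitney decomposition then converts this into a bound on packing dimension. In those papers the critical points lie deep inside the Fatou set. This gives bounded distortion, but it is also the source of the infinite connectivity.

We put every critical point in the Julia set instead. Prescribing the critical orbits in order to keep them out of a wandering domain is an idea of \cite{KS08}. We carry it out with a fixed point theorem in place of surgery, using products with simple zeros like those of Baker \cite{Bak76} and Bergweiler and Zheng \cite{BZ11}. Distortion is now unbounded, so we replace the coverings of \cite{Bur19} by a pointwise inequality for a weight with singularities at the critical values. This weight is modeled on the singular metrics used for subhyperbolic rational maps \cite{CG93}. The $C^1$ curves are limits of pullbacks of circles, as in \cite{Bis18,Bur19}; see also Baumgartner \cite{Bau15} on the boundaries of such domains. To make these limits $C^1$ we have to arrange the zeros along a Cantor set of radii. The comparison of degrees in the proof of Theorem \ref{Main2} is in the spirit of the rigidity theorem of Shub and Sullivan \cite{SS85}.

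\section{Outline of the Proof}
The function has the form
\begin{equation}\label{function}
f(z)=\lambda z\prod_{j=1}^{\infty}\left(1-\frac{z}{a_j}\right),
\end{equation}
where $\lambda$ is large and the zeros $a_j$ are real and very far apart. There is one critical point $c_j$ near each $a_j$. In Sections 4 and 5 we choose the zeros so that $f(c_j)$ is a later zero $a_{\sigma(j)}$. Thus each critical point reaches the repelling fixed point $0$ in two steps.

Away from the zeros, the action of $f$ on $\log|z|$ is close to a piecewise linear map. The preimages of the points $\log|a_j|$ under this map accumulate on a thin Cantor set $K$. In Section 6 we show that the set $G$ of points with $\log|z|$ well inside a gap of $K$ is forward invariant and lies in $\cF(f)$.

Section 7 contains the main estimate. For each $t>1$ close to $1$ we find a weight whose $t$-sum over the preimages of a point is at most half of its value at that point. In Section 8 we deduce that almost every orbit enters $G$, and that the packing dimension is $1$. In Section 9 we straighten the dynamics along an orbit in $G$ and find that its Fatou component is an annulus with $C^1$ boundary.

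Section 10 proves Theorem \ref{Main2} and is independent of the construction. If all components are finitely connected and the length is finite, then only finitely many annuli lie between a wandering annulus and its image. The degree of $f^n$ must therefore jump by an unbounded factor between two neighboring annuli. We show that the Julia component between them cannot have finite length.

\section{Packing Dimension and Whitney Sums}
The upper Minkowski dimension of a bounded set is the infimum of those $t$ for which it can be covered by $O(\epsilon^{-t})$ disks of radius $\epsilon$. The packing dimension $\Pdim(E)$ is the infimum of those $t$ for which $E$ is a countable union of bounded sets of upper Minkowski dimension at most $t$. One always has $\Hdim(E)\le\Pdim(E)$; see \cite{BP17}.

The sum of $\diam(Q)^t$ over Whitney squares $Q$ for $\bC\setminus E$ is comparable to the integral of $\dist(z,E)^{t-2}$ over these squares. We use the Whitney criterion in this integral form.

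\begin{lemma}\label{Whitney}
Let $E\subset\bC$ be a closed set of zero area and let $1<t<2$. If $\int_{B\setminus E}\dist(z,E)^{t-2}\,dA<\infty$ for every disk $B$, then $\Pdim(E)\le t$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, the $\epsilon$-neighborhood of a bounded part of $E$ has area $O(\epsilon^{2-t})$. An $\epsilon$-separated subset of that part therefore has $O(\epsilon^{-t})$ points.
\end{proof}

We measure derivatives and areas in the cylindrical metric:
$$\|f'(z)\|=\left|\frac{zf'(z)}{f(z)}\right|,\qquad d\mu=\frac{dA}{|z|^2}.$$
The chain rule holds for $\|f'\|$, and the Jacobian of $f$ with respect to $\mu$ is $\|f'\|^2$. The letter $C$ denotes an absolute constant that may change from line to line. In particular it does not depend on the parameters $j$, $L$, $y$ and $t$ introduced below. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$.

\section{Defining the Function}
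We begin with the combinatorics. For $m\ge1$ put
$$\theta_m=4^{-m^2},\qquad k_m=1/\theta_{m+1}.$$
We arrange the positive integers in a tree. Generation $0$ consists of the index $1$. An index of generation $k$ has three children if $k$ is one of the $k_m$, and one child otherwise. The indices are numbered in order, so that the children of $j$ are $\sigma(j),\dots,\sigma(j+1)-1$, with $\sigma(1)=2$. Since $3^m\le k_m$, generation $k$ has at most $k+1$ members. So an index $j$ of generation $k$ satisfies
\begin{equation}\label{tree}
k+1\le j\le (k+1)^2,\qquad j<\sigma(j)<3j.
\end{equation}
An only child $i$ is given the weight $q_i=1$. The three children of an index of generation $k_m$ are given the weights $\theta_m$, $1-2\theta_m$, $\theta_m$, in this order. Since $k_m\ge4/\theta_m$, we have $q_i(j+\frac12)\ge\frac32$ whenever $i$ is a child of $j$.

The nonzero critical value of $u^j(1-u)$ is
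$$\kappa_j=\frac{j^j}{(j+1)^{j+1}}\in\left[\frac{1}{e(j+1)},\frac1{2(j+1)}\right].$$
Let $L$ be a large number, let $\lambda=e^L$, and let $y=(y_j)\in[-1,1]^{\bN}$ be a parameter. Put $\Delta_j=\log(\kappa_{j+1}/\kappa_j)+y_{j+1}-y_j$, so that $|\Delta_j|\le3$. Define lengths by
\begin{equation}\label{lengths}
\ell_1=L+\log\kappa_1+y_1,\qquad \ell_i=q_i\big((j+1)\ell_j+\Delta_j\big)\quad\text{if $i$ is a child of $j$}.
\end{equation}
Finally let $x_1=0$, $x_{j+1}=x_j+\ell_j$, $I_j=[x_j,x_{j+1}]$, and
$$T(x)=L+x+\sum_{j\ge1}(x-x_j)^+.$$
The function $T$ has slope $j+1$ on $I_j$.

\begin{lemma}[The Growth Rate of $\ell_j$]\label{growth}
If $L$ is large, then for all $y$ and $j$,
\begin{gather}
\ell_j\ge \tfrac L2\left(\tfrac32\right)^{\sqrt j-1}\ge \tfrac L4+100\log(j+2),\label{lbound}\\
x_{\sigma(j)}=T(x_j)+\log\kappa_j+y_j.\label{xsigma}
\end{gather}
\end{lemma}
\begin{proof}
We have $\ell_1\ge L/2\ge6$. If $\ell_j\ge6$ and $i$ is a child of $j$, then $\ell_i\ge q_i(j+\frac12)\ell_j\ge\frac32\ell_j$. With \eqref{tree} this gives \eqref{lbound}. Formula \eqref{xsigma} holds for $j=1$ by the choice of $\ell_1$. Both sides increase by $(j+1)\ell_j+\Delta_j$ when $j$ is replaced by $j+1$.
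\end{proof}

Let $a_j=\pm e^{x_j}$ and
$$b_j=\lambda a_j\prod_{i<j}\left(-\frac{a_j}{a_i}\right),\qquad\text{so that}\quad |b_j|=e^{T(x_j)}.$$
We give $a_{\sigma(j)}$ the sign of $b_j$, and we take $a_i>0$ if $i$ is not a value of $\sigma$. This is a valid recursion because $\sigma$ is injective and $\sigma(j)>j$. The signs do not depend on $y$. By \eqref{lbound}, the product \eqref{function} converges locally uniformly in $z$, uniformly in $y$, to a transcendental entire function $f$. From now on $L$ is assumed to exceed finitely many absolute constants.

\section{The Local Behavior of $f$}
Cover the plane by the sets
$$Z_1=\{|z|\le e^{\ell_1/2}\},\qquad Z_j=\{x_j-\tfrac12\ell_{j-1}\le\log|z|\le x_j+\tfrac12\ell_j\},\quad j\ge2.$$
On $Z_j$ we use the coordinates $u=z/a_j$ and $v=(j+1)(u-1)$. Then
\begin{equation}\label{local}
f(z)=b_ju^j(1-u)E_j(z),\qquad \frac{zf'(z)}{f(z)}=(j+1)\frac{v+1}{v}+\frac{zE_j'(z)}{E_j(z)},
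\end{equation}
where $E_j(z)=\prod_{i<j}(1-a_i/z)\prod_{i>j}(1-z/a_i)$. By \eqref{lbound},
\begin{equation}\label{error}
|E_j(z)-1|+\left|\frac{zE_j'(z)}{E_j(z)}\right|\le Ce^{-L/8}(j+1)^{-50},\qquad z\in Z_j.
\end{equation}
Two small disks in $Z_j$ need separate treatment: the \textit{petal} $P_j=\{|v|\le\frac14\}$ around $a_j$, and the disk $Q_j=\{|v+1|\le\frac14\}$.

\begin{lemma}\label{Local}
The following hold for all $j$ and $y$.
\begin{enumerate}
\item For $0\ne z\in Z_j\setminus P_j$ we have $|f(z)|\ge\lambda^{1/2}|z|$ and
$$-C-\log(j+1)\le\log|f(z)|-T(\log|z|)\le C.$$
The term $\log(j+1)$ can be omitted if $\big|\log|z|-x_j\big|\ge1$.
\item On $Z_j\setminus Q_j$ we have $\|f'\|\ge(j+1)/6$. On $Z_j\setminus P_j$ we have $\|f'\|\le C(j+1)$.
\item $f$ is univalent on $P_j$. There $|f(z)|\asymp|v|\,|a_{\sigma(j)}|$ and $\|f'(z)\|\asymp(j+1)/|v|$.
\item $f$ has exactly one critical point $c_j$ in $Z_j$. It is simple, it lies in $Q_j$, and $f(c_j)=b_j\kappa_je^{y_j^*}$ with $y_j^*\in[-1,1]$. No value is taken more than $C$ times in $Q_j$, and
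$$\|f'(z)\|\ge C^{-1}(j+1)\left|\frac{f(z)}{f(c_j)}-1\right|^{1/2},\qquad z\in Q_j.$$
\end{enumerate}
\end{lemma}
\begin{proof}
On $Z_j$ we have $T(\log|z|)=T(x_j)+j\log|u|+\log^+|u|$. Hence
$$\log|f(z)|-T(\log|z|)=\log\frac{|1-u|}{\max(1,|u|)}+\log|E_j(z)|,$$
which gives the two-sided bounds in (1). We also have $T(x)-x\ge L+x^+$, and $\log|z|\ge50\log(j+1)$ on $Z_j$ if $j\ge2$. Thus $|f(z)|\ge\lambda^{1/2}|z|$. Part (2) and the last estimate in (3) follow from \eqref{local} and \eqref{error}, since $|v+1|/|v|$ is at least $1/5$ off $Q_j$ and at most $5$ off $P_j$.

Next write $g_j(v)=(j+1)f(z)/b_j=p_j(v)E_j(z)$, where
$$p_j(v)=-v\left(1+\frac v{j+1}\right)^j,\qquad p_j'(v)=-(1+v)\left(1+\frac v{j+1}\right)^{j-1}.$$
For $|v|\le\frac14$ we have $|g_j|\asymp|v|$ and $|vg_j'/g_j-1|<\frac12$. So $g_j$ is starlike, and hence univalent, on this disk. Since $|b_j|/(j+1)\asymp|a_{\sigma(j)}|$ by \eqref{xsigma}, we obtain (3).

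For $|v+1|\le\frac12$ we have $|p_j|\asymp1$ and $|p_j'|\asymp|v+1|$, and $g_j-p_j$ is uniformly small when $L$ is large. By Rouch\'e's theorem, $g_j'$ has a single zero $v_j$ in $|v+1|\le\frac13$. It is close to $-1$, it is real by symmetry, and $|g_j'(v)|\asymp|v-v_j|$ on this disk. Since $p_j(-1)=(j+1)\kappa_j$, the formula for $f(c_j)$ follows. On $Q_j$,
$$\|f'(z)\|\asymp(j+1)|v-v_j|,\qquad |g_j(v)/g_j(v_j)-1|\le C|v-v_j|^2.$$
All the functions $g_j$, for all $j$, $y$ and large $L$, form a bounded family on $|v+1|<\frac13$ with no constant limit. Hurwitz's theorem therefore bounds the number of times they take a value in $|v+1|\le\frac14$. By (2) and (3), and because $f'(0)=\lambda$, there is no other critical point in $Z_j$.
\end{proof}

\begin{lemma}[Placing the Critical Values]\label{Schauder}
There is a parameter $y$ for which $f(c_j)=a_{\sigma(j)}$ for every $j$.
\end{lemma}
\begin{proof}
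Each $x_i$ is a continuous function of finitely many coordinates of $y$. So $f$, and with it the simple critical point $c_j$, depends continuously on $y$ in the product topology. Thus $y\mapsto(y_j^*)$ is a continuous self-map of the compact convex set $[-1,1]^{\bN}$. It has a fixed point by the Schauder--Tychonoff theorem. For this $y$, \eqref{xsigma} gives $|f(c_j)|=e^{x_{\sigma(j)}}$, and the signs agree by construction.
\end{proof}

We fix such a $y$. Let $\cP=\{0,a_1,a_2,\dots\}$. Since $0$ is a repelling fixed point, $\cP\subset\cJ(f)$. The set $\cP$ is discrete and contains the critical values of every iterate. By Lemma \ref{Local}(1), the minimum of $|f|$ on the outer circle of $Z_j$ tends to infinity. So preimages of bounded sets have bounded components, and each $f^n$ is a covering map over $\bC\setminus\cP$.

\section{The Mapping Behavior on Annuli}
Let $\tau:[0,\infty)\to[x_2,\infty)$ be the homeomorphism that is affine on each $I_j$ and satisfies $\tau(x_j)=x_{\sigma(j)}$. It maps $I_j$ onto the union of the $I_i$ with $i$ a child of $j$. By \eqref{lengths} and \eqref{xsigma},
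\begin{equation}\label{tau}
\tau'\ge j+\tfrac12,\qquad |T-\tau|\le2(j+1)\qquad\text{on }I_j.
\end{equation}
Let $K$ be the closure of $\bigcup_{n\ge0}\tau^{-n}(\{x_1,x_2,\dots\})$. A \textit{gap} is a component of $[0,\infty)\setminus K$. Each gap lies in some $I_j$. Since $\tau^{-1}(K)=K$, the map $\tau$ sends gaps onto gaps.

\begin{lemma}[The Size of $K$]\label{thin}
The set $K\cap I_j$ can be covered by $C\,3^{\sqrt{\log\ell_j}}$ intervals of length $1$.
\end{lemma}
\begin{proof}
The preimages of the $x_i$ in $I_j$ arise by repeated subdivision. For each $m$ such that $k_m$ is at least the generation of $j$, every existing interval is cut in the ratios $\theta_m:1-2\theta_m:\theta_m$. The steps with $m\le p$ produce at most $3^p+1$ points, counting the endpoints of $I_j$. Step $m$ adds only points within $\theta_m\ell_j$ of earlier ones. For $p=\lceil\sqrt{\log\ell_j}\,\rceil$ we have $\ell_j\sum_{m>p}\theta_m\le1$.
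\end{proof}

\begin{lemma}\label{gaps}
There is an absolute constant $C_0\ge1$ with the following property. If $x=\log|z|$ lies in a gap $\gamma$ and $\dist(x,K)>C_0$, then $\log|f(z)|\in\tau(\gamma)$ and $\dist(\log|f(z)|,K)\ge\dist(x,K)$. All such points $z$ lie in $\cF(f)$.
\end{lemma}
\begin{proof}
Let $\gamma\subset I_j$. By Lemma \ref{Local}(1) and \eqref{tau}, $\big|\log|f(z)|-\tau(x)\big|\le C_1(j+\frac12)$ with $C_1\ge1$ absolute. Also $\dist(\tau(x),K)\ge(j+\frac12)\dist(x,K)$. So $C_0=3C_1$ works. The points in question form a forward invariant open set on which $|f(z)|\ge\lambda^{1/2}|z|>1$, so they lie in $\cF(f)$.
\end{proof}

Define
$$G=\{z:|z|>1,\ \dist(\log|z|,K)>C_0+1\},\qquad X=\bC\setminus G.$$
Then $f(G)\subset G\subset\cF(f)$.

\begin{lemma}\label{Koebe}
If $n\ge0$ and $f^n(z)\in G$, then $\dist(z,\cJ(f))\ge\frac18|z|\,\|(f^n)'(z)\|^{-1}$.
\end{lemma}
\begin{proof}
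Let $w=f^n(z)$. The disk $D(w,|w|/2)$ lies in $\cF(f)$ by Lemma \ref{gaps}, so it misses $\cP$. Apply Koebe's one-quarter theorem to the branch of $f^{-n}$ on this disk that sends $w$ to $z$.
\end{proof}

\section{The $t$-Sum over Preimages}
Fix $t\in(1,\frac32]$ and put $\eta=(t-1)/2$. For a number $R\ge\lambda$, let
$$\phi(r)=\begin{cases}(r/R)^{1/4},&0<r\le R,\\ (\log R/\log r)^{\eta},&r\ge R.\end{cases}$$
Then $\phi\le1$ and
\begin{equation}\label{doubling}
\phi(r)\le\phi(r')\max(r/r',r'/r)^{1/4}.
\end{equation}
Below $R$, a forward move gains because $\phi$ increases. Above $R$ it gains because the degree is large. The next lemma makes this precise.

\begin{lemma}[Forward Moves]\label{forward}
If $R$ is large enough, depending on $t$ and $L$, then for all $j$ and all $0\neq z\in Z_j\setminus P_j$,
$$(j+1)^{1-t}\phi(|z|)\le\lambda^{-1/8}\phi(|f(z)|).$$
\end{lemma}
\begin{proof}
If $|f(z)|\le R$, this follows from $|f(z)|\ge\lambda^{1/2}|z|$. Otherwise let $r=\max(|z|,R)$. Then $\phi(|z|)\le\phi(r)$, and
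$$\log|f(z)|\le L+C+(j+1)\log^+|z|\le2(j+1)\log r.$$
Hence $(j+1)^{1-t}\phi(|z|)\le2(j+1)^{-\eta}\phi(|f(z)|)$. Since each $Z_j$ is bounded, the condition $|f(z)|>R$ forces $j$ to be as large as we wish once $R$ is large.
\end{proof}

Fix such an $R$. For $z\notin\cP$ define
$$\rho(z)=\begin{cases}\phi(|z|)\,|v|^{-t/2},&z\in P_j\text{ for some }j,\\ \phi(|z|),&\text{otherwise.}\end{cases}$$
Note that $\rho(z)\ge\phi(|z|)$.

\begin{theorem}\label{Sum}
If $L$ exceeds an absolute constant, then for every $t\in(1,\frac32]$,
$$\sum_{f(z)=w}\frac{\rho(z)}{\|f'(z)\|^{t}}\le\frac12\rho(w),\qquad w\notin\cP.$$
\end{theorem}
\begin{proof}
We first count the preimages of $w$ outside the petals, if there are any. Let $j$ be least such that $Z_j\setminus P_j$ contains a preimage $z$. If $z'\in Z_i\setminus P_i$ with $i\ge j+2$, then $\log|z'|\ge\log|z|+\ell_{i-1}/2$. By Lemma \ref{Local}(1) and \eqref{lbound},
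$$\log|f(z')|\ge\log|w|+\tfrac12\ell_{i-1}-\log(i+1)-C>\log|w|.$$
So all preimages outside the petals lie in $Z_j\cup Z_{j+1}$. Moreover $|f|>|w|$ on the outer circle of $Z_{j+1}$, which surrounds $j+2$ zeros of $f$. By Rouch\'e's theorem there are at most $j+2$ such preimages. We now split the sum into three parts.

\textit{Preimages outside the disks $P_i$ and $Q_i$.} By Lemmas \ref{Local}(2) and \ref{forward}, each contributes at most $C\lambda^{-1/8}\phi(|w|)/(j+1)$. Their total is at most $C\lambda^{-1/8}\rho(w)$.

\textit{Preimages in the disks $Q_i$.} Here $i\in\{j,j+1\}$, so there are at most $C$ of them. By the definition of $\rho$ and by \eqref{tree},
$$\left|\frac{w}{a_{\sigma(i)}}-1\right|^{-t/2}\le C(i+1)^{t/2}\frac{\rho(w)}{\phi(|w|)}.$$
By Lemma \ref{Local}(4), such a preimage $z$ contributes at most $C(i+1)^{-t/2}\phi(|z|)\rho(w)/\phi(|w|)$. Since $-t/2\le1-t$, Lemma \ref{forward} bounds this by $C\lambda^{-1/8}\rho(w)$.

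\textit{Preimages in the petals.} These account for the backward moves. By Lemma \ref{Local}(3), $P_i$ contains at most one preimage. For it we have $|w|/|a_{\sigma(i)}|\asymp|v|\le\frac14$, and it contributes at most
$$C(i+1)^{-t}\phi(|a_i|)\,|v|^{1/2}.$$
Lemma \ref{forward} at the point $c_i$, together with \eqref{doubling}, gives
$$(i+1)^{-t}\phi(|a_i|)\le C\lambda^{-1/8}\phi(|a_{\sigma(i)}|)\le C\lambda^{-1/8}\phi(|w|)\,|v|^{-1/4}.$$
So the contribution is at most $C\lambda^{-1/8}\phi(|w|)\,|w/a_{\sigma(i)}|^{1/4}$. The numbers $|a_{\sigma(i)}|$ at least double with each step in $i$, and only those exceeding $|w|/C$ occur. The total is therefore at most $C\lambda^{-1/8}\rho(w)$.

The full sum is at most $C\lambda^{-1/8}\rho(w)$ with $C$ absolute, and we choose $L$ so that $C\lambda^{-1/8}\le\frac12$.
\end{proof}

This completes the choice of $f$. The weight depends on $t$, but $f$ does not.

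\section{The Packing Dimension of $\cJ(f)$ is $1$}
We keep $t\in(1,\frac32]$ fixed, and write $C_t$ for constants that may depend on $t$ and $f$.

\begin{lemma}\label{finite}
The integrals $\int_X\rho\,\|f'\|^{2-t}\,d\mu$ and $\int_X\rho^{2/t}\,d\mu$ are finite.
\end{lemma}
\begin{proof}
On $P_j$ we have $d\mu\asymp(j+1)^{-2}dA(v)$. The two integrands are at most $C(j+1)\phi(|a_j|)|v|^{t/2-2}$ and $C\phi(|a_j|)|v|^{-1}$. So $P_j$ contributes at most $C\phi(|a_j|)$. On $Z_j\setminus P_j$ both integrands are at most $C(j+1)\phi(|z|)$. This bound is $\mu$-integrable near $0$.

For $j\ge2$ consider the annulus where $\log|z|\in I_j$. There $\phi\le C_tx_j^{-\eta}$. By Lemma \ref{thin}, the part of $X$ in this annulus has $\mu$-measure at most $C_t\ell_j^{\eta/2}$. Also $\ell_j\le x_{\sigma(j)}\le T(x_j)\le Cjx_j$. Apart from a finite contribution from $|z|\le e^{x_2}$, both integrals are thus bounded by $C_t\sum_{j\ge2}j^2x_j^{-\eta/2}$. This series converges by \eqref{lbound}.
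\end{proof}

\begin{lemma}\label{area}
Almost every point of $\bC$ is mapped into $G$ by some iterate of $f$. In particular, $\cJ(f)$ has zero area.
\end{lemma}
\begin{proof}
Since $2/t\ge1$, Theorem \ref{Sum} implies
$$\sum_{f(z)=w}\rho(z)^{2/t}\|f'(z)\|^{-2}\le\tfrac12\rho(w)^{2/t}.$$
By a change of variables, the measure $\nu=\rho^{2/t}\mu$ satisfies $\nu(f^{-1}(E))\le\frac12\nu(E)$ for Borel sets $E$. The points that never enter $G$ lie in $f^{-n}(X)$ for every $n$, and $\nu(f^{-n}(X))\le2^{-n}\nu(X)\to0$ by Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}(1)]
For $n\ge0$ let $X_n=\{z:f^n(z)\in X,\ f^{n+1}(z)\in G\}$. Change variables by $w=f^n(z)$ and apply Theorem \ref{Sum} $n$ times:
\begin{align*}
\int_{X_n}\rho\,\|(f^{n+1})'\|^{2-t}\,d\mu&\le\int_X\Bigg(\sum_{f^n(z)=w}\frac{\rho(z)}{\|(f^n)'(z)\|^t}\Bigg)\|f'(w)\|^{2-t}\,d\mu(w)\\
&\le2^{-n}\int_X\rho\,\|f'\|^{2-t}\,d\mu.
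\end{align*}
Let $B$ be a disk. On $X_n$, Lemma \ref{Koebe} gives
$$\dist(z,\cJ(f))^{t-2}\,dA\le8|z|^t\,\|(f^{n+1})'(z)\|^{2-t}\,d\mu,$$
and $|z|^t/\rho(z)$ is bounded on $B$. On $G$ we have $\dist(z,\cJ(f))\ge\frac18$. By Lemma \ref{area}, the sets $G,X_0,X_1,\dots$ cover almost all of $B$. Summing over $n$ and using Lemma \ref{finite}, we find that $\int_{B\setminus\cJ(f)}\dist(z,\cJ(f))^{t-2}\,dA<\infty$. Lemma \ref{Whitney} gives $\Pdim(\cJ(f))\le t$, and $t$ can be taken arbitrarily close to $1$. Finally $\Hdim(\cJ(f))\ge1$, since $\cJ(f)$ contains the curves constructed in the next section.
\end{proof}

\section{The Shape of the Fatou Components}
Let $U$ be a Fatou component. By Lemma \ref{area}, it contains a point whose orbit enters $G$. By Lemma \ref{gaps}, we can label a tail of this orbit as $(z_n)_{n\ge n_0}$, with $z_{n+1}=f(z_n)$, so that $\log|z_n|$ lies in a gap $\gamma_n\subset I_{j_n}$. Here $j_n$ has generation $n$, the index $j_{n+1}$ is a child of $j_n$, and $\gamma_{n+1}=\tau(\gamma_n)$.

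The ratio $|\gamma_n|/\ell_{j_n}$ never exceeds $1$, and it is divided by $q_{j_{n+1}}$ at each step. So only finitely many of the $j_n$ are the first or last of three children. We increase $n_0$ so that none of them is, and so that $n_0>k_1$.

Write $I_{j_n}=[\alpha_n,\beta_n]$ and $d_n=j_n+1$. For $\alpha_n+1\le\re\zeta\le\beta_n-1$ we have $f(e^\zeta)=\exp F_n(\zeta)$, where $F_n=A_n+h_n$ and
$$A_n(\zeta)=d_n\zeta+\text{const},\qquad h_n(\zeta)=\sum_{i\le j_n}\log(1-a_ie^{-\zeta})+\sum_{i>j_n}\log(1-e^\zeta/a_i).$$
The real affine map $T_n(x)=\re A_n(x)$ agrees with $T$ on $I_{j_n}$, and
\begin{equation}\label{hn}
|h_n(\zeta)|+|h_n'(\zeta)|\le C\exp\big(-\dist(\re\zeta,\{\alpha_n,\beta_n\})\big).
\end{equation}
Put $\cA_n=A_{n-1}\circ\dots\circ A_{n_0}$ and $N_n=d_{n_0}\cdots d_{n-1}\ge2^{n-n_0}$. Let $\theta(n)=\theta_m$ for $k_{m-1}<n\le k_m$. Then $\theta(n)$ is nonincreasing and $\theta(n)>1/n$.

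\begin{lemma}[The Model Annuli]\label{model}
There are numbers $\alpha_n^*<\beta_n^*$ with $T_n(\alpha_n^*)=\alpha_{n+1}^*$ and $T_n(\beta_n^*)=\beta_{n+1}^*$, and constants $\chi_1,\chi_2>0$ depending on the orbit, such that for large $n$ both $\alpha_n^*-\alpha_n$ and $\beta_n-\beta_n^*$ lie between $\chi_1\theta(n)N_n$ and $\chi_2\theta(n)N_n$.
\end{lemma}
\begin{proof}
Let $[\hat\alpha_n,\hat\beta_n]$ be the preimage of $[\alpha_n,\beta_n]$ under $T_{n-1}\circ\dots\circ T_{n_0}$. Its length is $\ell_{j_n}/N_n$. By \eqref{lengths}, this length is multiplied at each step by $q_{j_{n+1}}(1+O(1/\ell_{j_n}))$, where $q_{j_{n+1}}=1-2\theta_m$ if $n=k_m$ and $q_{j_{n+1}}=1$ otherwise. So it tends to a positive limit. By \eqref{tau},
$$\hat\alpha_{n+1}-\hat\alpha_n=\frac{\alpha_{n+1}-T(\alpha_n)}{N_{n+1}}=\frac{\alpha_{n+1}-\tau(\alpha_n)}{N_{n+1}}+O(1/N_n).$$
The last fraction vanishes unless $n=k_m$ for some $m$. In that case it equals $\theta_m(1-2\theta_m)^{-1}\ell_{j_{n+1}}/N_{n+1}$. Since $1/N_n=o(\theta(n))$, the sequence $\hat\alpha_n$ has a limit $\alpha_{n_0}^*$, and $\alpha_{n_0}^*-\hat\alpha_n$ is positive and comparable to $\theta(n)$ for large $n$. The right endpoints behave symmetrically. Now map the two limits forward by the $T_n$.
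\end{proof}

Let $\delta_n=\frac13\chi_1\theta(n)N_n$, which grows at least exponentially. Increasing $n_0$ only rescales $N_n$, $\chi_1$ and $\chi_2$, and leaves $\alpha_n^*$, $\beta_n^*$ and $\delta_n$ unchanged. So we may assume that Lemma \ref{model} and the bound $\delta_n\ge n$ hold for all $n\ge n_0$, and that $n_0$ is large. Put
$$s_n=\delta_n/N_n=\tfrac13\chi_1\theta(n),\qquad S_n(r)=\{\alpha_n^*-r\le\re\zeta\le\beta_n^*+r\},\qquad S=S_{n_0}(0).$$
Note that $\delta_{n+1}\le d_n\delta_n$ and $A_n(S_n(r))=S_{n+1}(d_nr)$.

\begin{lemma}[Straightening]\label{straight}
There is a $C^1$ embedding $h$ of the closed annulus $\exp(S)$, conformal in its interior and with $h'\ne0$, that maps the open annulus onto the Fatou component containing $z_{n_0}$. The image of the closed annulus does not meet $\cP$.
\end{lemma}
\begin{proof}
\textit{Construction of $h$.} By \eqref{hn}, we have $|h_n|+|h_n'|\le\epsilon_n:=Ce^{-n}$ on $S_n(2\delta_n)$, and we may assume $\sum_{n\ge n_0}\epsilon_n\le\frac1{10}$. Since $\re F_n'>0$, the map $F_n$ is injective on this strip. By Rouch\'e's theorem it has an inverse branch
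$$\Gamma_n:S_{n+1}(d_n\delta_n+1)\to S_n(\delta_n+1),$$
which satisfies
$$|\Gamma_n-A_n^{-1}|\le\epsilon_n,\qquad|d_n\Gamma_n'-1|\le\epsilon_n,\qquad\Gamma_n(\zeta+2\pi id_n)=\Gamma_n(\zeta)+2\pi i.$$
These branches can be composed. The composition $\Gamma_{n_0}\circ\dots\circ\Gamma_{n-1}$ has derivative at most $2/N_n$ in modulus on the convex set $S_n(\delta_n+1)$. Let $H_{n_0}$ be the identity, and define
$$H_{n+1}=\Gamma_{n_0}\circ\dots\circ\Gamma_n\circ\cA_{n+1}\qquad\text{on }S_{n_0}(s_n).$$
On this strip, $H_{n+1}$ commutes with translation by $2\pi i$, and
$$|H_{n+1}'-1|\le\tfrac15,\qquad|H_{n+1}-H_n|\le2\epsilon_n.$$
Cauchy's estimate gives $|H_{n+1}'-H_n'|\le2\epsilon_n/s_n=O(ne^{-n})$ on $S$. So $H_n$ converges in $C^1$ on the closed strip $S$ to a map $H$ with $|H'-1|\le\frac15$. This map is injective because $S$ is convex. Hence $h(e^\zeta)=e^{H(\zeta)}$ defines an embedding with the stated regularity. Let $V$ be the image of the open annulus.

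\textit{$V$ lies in the Fatou set.} For $\zeta\in S$ and $p>n$, the point $f^{n-n_0}(e^{H_p(\zeta)})$ lies in $\exp S_n(\delta_n+1)$. Letting $p\to\infty$ gives $|f^{n-n_0}|\ge e^{\alpha_n}$ on $\overline V$. So the iterates tend to infinity uniformly on $\overline V$. Hence $V\subset\cF(f)$ and $\overline V\cap\cP=\emptyset$.

\textit{$\pa V$ lies in the Julia set.} Let $\zeta$ lie on the left edge of $S$, and let $n=k_m$. The zero $a_{j_{n+1}}$ has modulus $e^{\alpha_{n+1}}$. By Lemma \ref{model}, there is a point $\xi_m$ with
$$\exp\cA_{n+1}(\xi_m)=a_{j_{n+1}},\qquad|\xi_m-\zeta|\le\chi_2\theta_{m+1}+\pi/N_{n+1}.$$
For large $m$ this distance is less than $s_n=\frac13\chi_1\theta_m$, so $H_{n+1}(\xi_m)$ is defined. The points $\exp H_{n+1}(\xi_m)$ are iterated preimages of zeros, so they lie in $\cJ(f)$. They converge to $e^{H(\zeta)}$ as $m\to\infty$. For the right edge, use the zero $a_{j_{n+1}+1}$. It follows that $V$ is a Fatou component.

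\textit{$V$ contains $z_{n_0}$.} Choose logarithms $\zeta_n$ of $z_n$ with $\zeta_{n+1}=F_n(\zeta_n)$. By \eqref{hn}, $|\zeta_{n+1}-A_n(\zeta_n)|\le C$. So $\cA_n^{-1}(\zeta_n)$ converges to a point $\xi$ with $|\cA_n(\xi)-\zeta_n|\le C$ for all $n$. Since $\re\zeta_n\in[\alpha_n,\beta_n]$ and $\theta(n)\to0$, Lemma \ref{model} shows that $\xi\in S$. Therefore $\zeta_n\in S_n(\delta_n)$, and $\zeta_n=\Gamma_n(\zeta_{n+1})$ by the injectivity of $F_n$. This gives $|\zeta_{n_0}-H_n(\xi)|\le C/N_n$, so $z_{n_0}=h(e^\xi)\in\overline V$. As $z_{n_0}\in\cF(f)$, it lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}(2)]
The component $U$ is a component of $f^{-p}(V)$ for some $p$, with $V$ as above. Since $\overline V$ misses $\cP$, the component of $f^{-p}(\overline V)$ containing $U$ is a compact unbranched covering of the closed annulus $\overline V$. It is therefore a closed annulus with interior $U$. Its two boundary curves are $C^1$ because $f^p$ is locally conformal on them.
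\end{proof}

\section{Finite Length Requires Infinite Connectivity}
In this section $f$ is any transcendental entire function with a multiply connected Fatou component $U$. A \textit{hole} of a domain is a bounded component of its complement, and the domain \textit{surrounds} the sets that lie in one of its holes. We use the following known facts.

\begin{enumerate}
\item[(a)] All Fatou components of $f$ are bounded. The components $U_n=f^n(U)$ are multiply connected and $\dist(0,U_n)\to\infty$. For large $n$, $U_n$ surrounds $0$ and $U_{n+1}$ surrounds $U_n$ \cite{Bak84}.
\item[(b)] If $U$ is finitely connected, then for large $n$ the map $f:U_n\to U_{n+1}$ is an unbranched covering of annuli \cite{KS08}.
\item[(c)] If a simply connected domain has a bounded boundary of finite length, then its Riemann map extends continuously to the unit circle and is absolutely continuous there \cite[Chapters 6 and 10]{Pom92}. In particular, it maps null sets to sets of zero length. By reflection, the same holds for the uniformizing map of an annulus at a boundary component of finite length.
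\item[(d)] A family of pairwise disjoint triods (homeomorphic copies of the letter Y) in the plane is countable \cite{Moo28}.
\end{enumerate}

We argue by contradiction. Assume that every Fatou component is finitely connected, and that $\cJ(f)$ has finite length in an open set that meets it.

For large $n$, let $d_n$ be the degree of the covering in (b). By the argument principle, any given value is taken exactly $d_n$ times inside the core curve of $U_n$ once $n$ is large. By Picard's theorem $d_n\to\infty$, so $f$ takes every value infinitely often. Hence the iterates of any disk meeting $\cJ(f)$ eventually cover any given compact set \cite{Ber93}. Since the iterates are locally Lipschitz, \textit{every bounded part of $\cJ(f)$ has finite length}.

We also note that $f$ maps each hole $\Omega$ of a Fatou component $V$ into a hole of $f(V)$. Indeed, $f:V\to f(V)$ is proper. The maximum principle, applied inside a Jordan curve in $V$ around $\Omega$, shows that $f(\pa\Omega)$ lies in a hole of $f(V)$. This hole then contains $f(\Omega)$, because $f$ is open. It follows that $f$ maps the outer boundary of $V$ onto the outer boundary of $f(V)$.

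\begin{lemma}[Neighboring Annuli]\label{neighbors}
There are Fatou components $V_n=f^n(V_0)$ and $V_n'=f^n(V_0')$, $n\ge0$, with the following properties.
\begin{enumerate}
\item They are annuli surrounding $0$, and $V_n'$ surrounds $V_n$.
\item The outer boundary of $V_n$ and the inner boundary of $V_n'$ lie in one component $Y_n$ of $\cJ(f)$.
\item $f^n$ is an unbranched covering on $V_0$ and on $V_0'$, of degrees $N_n$ and $N_n'$. We have $N_n\to\infty$ and $\limsup N_n'/N_n=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $U$ by an iterate, assume that (a) and (b) hold from $n=0$ on. Consider the Fatou components that surround $U_0$ and are surrounded by $U_1$. They are nested. Their outer boundaries are disjoint continua in a bounded part of $\cJ(f)$, each of length at least $\diam U_0$. So there are finitely many of them. Together with $U_0$ and $U_1$, list them in order as $U_0=V^0,V^1,\dots,V^p=U_1$.

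Let $\Omega$ be the hole of $V^{i+1}$ that contains $V^i$. Then $\pa\Omega$ and the outer boundary of $V^i$ lie in the same component of $\cJ(f)$. Otherwise a Jordan curve in $\cF(f)$ would separate them. This curve would lie in $\Omega$ and enclose $V^i$, so its Fatou component would be missing from the list.

Now apply a high iterate of $f$ to the whole list. By (a), (b) and the remark on holes, we may assume that (1) and (2) hold for each consecutive pair, and that $f^n$ is an unbranched covering on each $V^i$. Let $N_n^i$ be its degree. Since $V^p=f(V^0)$, the ratio $N_n^p/N_n^0$ is the degree of $f$ on $f^n(V^0)$ divided by its degree on $V^0$. This tends to infinity. So $N_n^{i+1}/N_n^i$ is unbounded for some $i$, and we take $V_0=V^i$ and $V_0'=V^{i+1}$. Finally $N_n\to\infty$, because the degree of $f$ on $V_n$ counts the zeros of $f$ inside its core curve.
\end{proof}

The conclusions of Lemma \ref{neighbors} persist if we discard finitely many indices and renumber. Each $Y_n$ is a continuum of finite length, and $f(Y_n)\subset Y_{n+1}$. Let $\Omega_n$ and $\Omega_n'$ be the components of $\bC\setminus Y_n$ containing $V_n$ and $V_n'$. Thus $\Omega_n$ contains $0$ and $\pa\Omega_n$ is the outer boundary of $V_n$, while $\Omega_n'$ is unbounded and $\pa\Omega_n'$ is the inner boundary of $V_n'$.

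Choose conformal maps $\psi_n$ and $\psi_n'$ from round annuli onto $V_n$ and $V_n'$ so that the unit circle corresponds to $\pa\Omega_n$ and $\pa\Omega_n'$, respectively. (Here the prime is a label and not a derivative.) By (c) these maps extend continuously to the unit circle. After rotations,
\begin{equation}\label{power}
f^n(\psi_0(w))=\psi_n(w^{N_n}),\qquad f^n(\psi_0'(w))=\psi_n'(w^{N_n'}).
\end{equation}

\begin{lemma}\label{sides}
The set $E=\pa\Omega_0\cap\pa\Omega_0'$ has zero length.
\end{lemma}
\begin{proof}
Suppose a point of $\pa\Omega_n\cap\pa\Omega_n'$ has two preimages on the unit circle under $\psi_n$ or under $\psi_n'$. Then it is the center of a triod made of images of three radial segments. Different points give disjoint triods, so by (d) there are only countably many such points. Remove from $E$ the countably many points that some $f^n$ maps to one of them, and call the remainder $E^*$.

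Each $x\in E^*$ can be written uniquely as $x=\psi_0(\zeta(x))=\psi_0'(\zeta'(x))$ with $|\zeta(x)|=|\zeta'(x)|=1$. By \eqref{power}, for $x,\tilde x\in E^*$,
$$\zeta(x)^{N_n}=\zeta(\tilde x)^{N_n}\iff f^n(x)=f^n(\tilde x)\iff\zeta'(x)^{N_n'}=\zeta'(\tilde x)^{N_n'}.$$
Cut the circle into $N_n$ equal half-open arcs. Sorting the points $x$ by the arc containing $\zeta(x)$ divides $E^*$ into $N_n$ Borel sets, and $f^n$ is injective on each of them. So $w\mapsto w^{N_n'}$ is injective on the image of each set under $\zeta'$, and that image has measure at most $2\pi/N_n'$. Thus $\zeta'(E^*)$ has measure at most $2\pi N_n/N_n'$ for every $n$. It is therefore a null set, and (c) completes the proof.
\end{proof}

It remains to deal with the other complementary components of $Y_n$. If $B$ is a bounded component of $\bC\setminus Y_n$, then $f(B)$ lies in a bounded component of $\bC\setminus Y_{n+1}$. To see this, note that $f(B)$ is bounded and open with boundary in $Y_{n+1}$, so it misses $\Omega_{n+1}'$. If $B$ met $f^{-1}(Y_{n+1})$, it would contain a whole component of this set, because $Y_n$ is a component of $\cJ(f)$. By (a), $f$ is proper on each component of the preimage of a disk, so that component of $f^{-1}(Y_{n+1})$ maps onto $Y_{n+1}$. The open set $f(B)$ would then meet $\Omega_{n+1}'$, which is impossible.

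\begin{lemma}\label{beads}
Let $B$ be a bounded component of $\bC\setminus Y_0$, and let $B_n$ be the component of $\bC\setminus Y_n$ containing $f^n(B)$. If $B_n\ne\Omega_n$ for all $n$, then $\pa B\cap\pa\Omega_0$ contains at most one point.
\end{lemma}
\begin{proof}
Suppose it contains two points $x$ and $\tilde x$. By (c), we can join them by a crosscut of $\Omega_0$ and by a crosscut of $B$. These form a Jordan curve $\gamma$, with interior $D$. One of the two parts into which the crosscut divides $\Omega_0$ lies in $D$. So there is an open arc $I$ of the unit circle with $\psi_0(I)\subset D\cup\{x,\tilde x\}$.

Take $n$ so large that every point of the circle has at least three preimages in $I$ under $w\mapsto w^{N_n}$. Choose $\zeta$ on the circle so that $a=\psi_n(\zeta)$ is not $f^n(x)$, $f^n(\tilde x)$ or a critical value of $f^n$. Three preimages of $\zeta$ in $I$ give, by \eqref{power}, three solutions of $f^n=a$ in $D$. They are distinct. Otherwise two disjoint arcs ending at the same solution would have the same image, although $f^n$ is injective near that solution. So $f^n(\gamma)$ winds at least three times around $a$.

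On the other hand, $f^n(\gamma)$ consists of two paths joining $f^n(x)$ to $f^n(\tilde x)$. Apart from their endpoints, they lie in the disjoint simply connected domains $\Omega_n$ and $B_n$, neither of which contains $a$. Under the Riemann maps, each path corresponds to a path in the unit disk with endpoints on the circle \cite[Chapter 2]{Pom92}. Deform it linearly to the chord with the same endpoints, which may be a single point. By (c) this gives a homotopy of $f^n(\gamma)$ that avoids $a$. The resulting loop consists of at most two Jordan curves, each traversed once. It winds at most twice around $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Call a component of $\bC\setminus Y_0$ \textit{central} if it is bounded and some $f^n$ maps it into $\Omega_n$. Then $\Omega_0$ is central and $\Omega_0'$ is not. Since $Y_0$ has finite length, almost every ray from $0$ meets it in finitely many points. Such a ray starts in $\Omega_0$ and ends in $\Omega_0'$. So it contains a common boundary point of a central component and a noncentral one. There are only countably many components. Hence some central component and some noncentral component share a boundary set of positive length.

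Iterates of $f$ map sets of positive length to sets of positive length. After applying an iterate and renumbering, we may therefore assume that the central component is $\Omega_0$. The other component is either $\Omega_0'$, contradicting Lemma \ref{sides}, or a bounded noncentral component, contradicting Lemma \ref{beads}. So $f$ must have an infinitely connected Fatou component.
\end{proof}

\begin{thebibliography}{Pom92}

\bibitem[Bak75]{Bak75} I. N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem[Bak76]{Bak76} I. N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem[Bak84]{Bak84} I. N. Baker, \emph{Wandering domains in the iteration of entire functions}, Proc. London Math. Soc. (3) \textbf{49} (1984), 563--576.

\bibitem[Bau15]{Bau15} M. Baumgartner, \emph{\"Uber R\"ander von mehrfach zusammenh\"angenden wandernden Gebieten}, Ph.D. thesis, Kiel, 2015.

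\bibitem[Ber93]{Ber93} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[Bis18]{Bis18} C. J. Bishop, \emph{A transcendental Julia set of dimension 1}, Invent. Math. \textbf{212} (2018), 407--460.

\bibitem[BL21]{BL21} J. Burkart and K. Lazebnik, \emph{Transcendental Julia sets of minimal Hausdorff dimension}, arXiv:2109.05001.

\bibitem[BP17]{BP17} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem[Bur19]{Bur19} J. Burkart, \emph{Transcendental Julia sets with fractional packing dimension}, arXiv:1905.07811.

\bibitem[BZ11]{BZ11} W. Bergweiler and J.-H. Zheng, \emph{On the uniform perfectness of the boundary of multiply connected wandering domains}, J. Aust. Math. Soc. \textbf{91} (2011), 289--311.

\bibitem[CG93]{CG93} L. Carleson and T. W. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

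\bibitem[KS08]{KS08} M. Kisaka and M. Shishikura, \emph{On multiply connected wandering domains of entire functions}, in Transcendental Dynamics and Complex Analysis, London Math. Soc. Lecture Note Ser. 348, Cambridge University Press, 2008, 217--250.

\bibitem[Moo28]{Moo28} R. L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. U.S.A. \textbf{14} (1928), 85--88.

\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[SS85]{SS85} M. Shub and D. Sullivan, \emph{Expanding endomorphisms of the circle revisited}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 285--289.

\bibitem[Sta96]{Sta96} G. M. Stallard, \emph{The Hausdorff dimension of Julia sets of entire functions II}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 513--536.

\bibitem[Sta00]{Sta00} G. M. Stallard, \emph{The Hausdorff dimension of Julia sets of entire functions IV}, J. London Math. Soc. (2) \textbf{61} (2000), 471--488.

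\bibitem[Zha19]{Zha19} X. Zhang, \emph{A generalized family of transcendental functions with one dimensional Julia sets}, arXiv:1909.02652.

\end{thebibliography}

\end{document}
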